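\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Complete conformal metrics near singular boundaries]
{A short proof of the tangent cone estimate for complete conformal metrics near singular boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shen and Wang proved that, near a boundary point where $C^2$ hypersurfaces meet transversally, a solution of the singular Yamabe problem with negative scalar curvature agrees with the solution in the tangent cone up to a relative error of first order. We give a short proof which is the same in all dimensions $n\ge3$. It needs neither the Euclidean case of the theorem nor any spectral theory. The barrier is written explicitly in terms of the solution in the tangent cone and a derivative of the solution in a wider cone.
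\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Let $\Omega$ be a domain in a smooth Riemannian manifold $(M,g)$ of dimension $n\ge3$, and let $S_g$ be the scalar curvature of $g$. Complete metrics $u^{\frac4{n-2}}g$ on $\Omega$ with scalar curvature $-n(n-1)$ arise from positive solutions of the singular Yamabe problem
\begin{align}
\label{eq-g}\Delta_gu-\frac{n-2}{4(n-1)}S_gu&=\frac{n(n-2)}4u^{\frac{n+2}{n-2}}\quad\text{in }\Omega,\\
\label{bd-g}u&=+\infty\quad\text{on }\partial\Omega.
\end{align}
In Euclidean space this is the Loewner--Nirenberg problem
\begin{align}
\label{eq-E}\Delta u&=\frac{n(n-2)}4u^{\frac{n+2}{n-2}}\quad\text{in }\Omega,\\
\label{bd-E}u&=+\infty\quad\text{on }\partial\Omega.
\end{align}

For bounded smooth domains, existence and uniqueness are due to Loewner and Nirenberg \cite{LN} in the Euclidean case and to Aviles and McOwen \cite{AM} in general. If $d$ is the distance to the boundary, the solution satisfies $|d^{\frac{n-2}2}u-1|\le Cd$ for small $d$. Expansions to all orders were obtained in \cite{ACF,Ma}.

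At a singular boundary point, the model $d^{-\frac{n-2}2}$ must be replaced by the solution in the tangent cone. Han and Shen \cite{HS} proved the first order estimate for Euclidean domains bounded by transversal hypersurfaces. Jiang \cite{J} and Han, Jiang and Shen \cite{HJS} found expansions in finite Euclidean cones. Shen and Y.~Wang \cite{SW} extended the first order estimate to arbitrary background metrics, and Shen, Z.~Wang and Xie \cite{SWX} extended it further to $C^2$ images of Lipschitz cones.

The purpose of this paper is to give a simpler proof of the main theorem of \cite{SW}. The setting is local. We write $B_r=B_r(0)\subset\mathbb R^n$.

\begin{assumption}\label{assume}
We have $n\ge3$, $g$ is a smooth metric on $B_2$, and $x_1,\dots,x_n$ are normal coordinates for $g$ at $0$. The domain $\Omega\subseteq B_2$ has $0$ on its boundary, and $\partial\Omega\cap\overline{B_1}$ is Lipschitz. As usual, this means that $\Omega$ is locally, after a rotation, the region above a Lipschitz graph.
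\end{assumption}

By a \emph{local solution} we mean a positive function $u\in C^\infty(\Omega\cap B_1)$ which satisfies \eqref{eq-g} in $\Omega\cap B_1$ and \eqref{bd-g} on $\partial\Omega\cap B_1$. The positive solution of \eqref{eq-E}--\eqref{bd-E} in a Lipschitz cone $V$ is denoted by $u_V$.

\begin{theorem}[{\cite[Theorem 1.2]{SW}}]\label{main}
Under Assumption \ref{assume}, suppose that $\partial\Omega\cap B_1$ lies in the union of $k\le n$ hypersurfaces $S_1,\dots,S_k$ of class $C^2$, which pass through $0$ and have linearly independent normals there. Let $V_0$ be the tangent cone of $\Omega$ at $0$. Then there are $r\in(0,\frac12]$ and a $C^2$-diffeomorphism $T_g$ of $B_r$ onto an open subset of $\mathbb R^n$, with
\begin{equation}\label{T-maps}
T_g(\Omega\cap B_r)=V_0\cap T_g(B_r),\qquad
T_g(\partial\Omega\cap B_r)=\partial V_0\cap T_g(B_r),
\end{equation}
such that every local solution $u$ satisfies
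\begin{equation}\label{main-est}
\Big|\frac{u(x)}{u_{V_0}(T_gx)}-1\Big|\le Cd_g(x,0)\quad\text{in }\Omega\cap B_{r/2}.
\end{equation}
The constants $r$ and $C$ depend only on $n$, $g$ and the geometry of $\partial\Omega$ near $0$.
\end{theorem}

Here $T_g$ is the same map as in \cite{SW}. It is built from the signed $g$-distances to the $S_i$ and is recalled in Section \ref{sec-pre}. Our argument also yields the improved rate for exact cones.

\begin{theorem}[{\cite[Theorem 1.3]{SW}}]\label{main2}
Under Assumption \ref{assume}, suppose that $\Omega\cap B_1=V_0\cap B_1$ for a Lipschitz cone $V_0$ with vertex $0$. Then there are $\alpha>1$, $r>0$ and $C$, depending only on $n$, $g$ and $V_0$, such that every local solution $u$ satisfies
\[
\Big|\frac{u(x)}{u_{V_0}(x)}-1\Big|\le Cd_g(x,0)^\alpha\quad\text{in }\Omega\cap B_{r/2}.
\]
\end{theorem}

We do not reprove the finer description of this exponent in \cite[Section 5]{SW}.

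We next recall how Theorem \ref{main} was proved before. The proof in \cite{SW} uses the Euclidean theorem of \cite{HS} and an anisotropic gradient estimate from the same paper. For $n=3$ this gives only the exponent $\frac12$. To reach the exponent $1$, a further barrier is built from the first eigenfunction of a singular operator on $V_0\cap\mathbb S^2$. That step needs the spectral and boundary regularity theory of \cite{HJS} and the eigenvalue bound $\lambda_1>\frac34$, which is deduced by contradiction from the theorem of \cite{HS}. The later proof in \cite[Section 3]{SWX} first transfers the equation to the cone. It is direct for $n\ge4$, but for $n=3$ it refers back to the eigenfunction argument of \cite{SW}.

The proof below replaces these ingredients by one formula. Let $U$ be the solution in the tangent cone, written as the region above a graph in the direction $e_n$, and let $W$ be the solution in a wider cone of the same kind. Our barrier for the equation linearized at $U$ is
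\begin{equation}\label{formula}
w=|x|U-K|x|^2\partial_nW,\qquad K\text{ large}.
\end{equation}
The first term is a strict supersolution near the lateral boundary. The second term is positive and solves the equation linearized at $W$. Since $W<U$, it is a strict supersolution throughout the smaller cone, and it is smooth up to the boundary away from the vertex. The theorem follows by comparing $u\circ T_g^{-1}$ with $U\pm Aw$. The only results on elliptic equations that we quote are the strong maximum principle, interior estimates \cite{GT}, and the existence of a positive solution of \eqref{eq-E}--\eqref{bd-E} in bounded smooth domains \cite{LN}.

Several parts of the argument are borrowed. The facts about $u_V$, and the device of translating $u_V$ and adding the solution in a ball, come from \cite{HS}. The term $|x|U$, and the plan of proving a rough estimate before the sharp one, come from \cite{SW}, where cones are also enlarged in order to compare eigenvalues. The transfer of the equation to the cone is as in \cite{SWX}. What is new is the second term in \eqref{formula}, together with the observation that constant multiples of known solutions suffice for the rough estimate.

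There is a parallel with positive scalar curvature. There, Korevaar, Mazzeo, Pacard and Schoen \cite{KMPS} used Jacobi fields generated by translations and the Kelvin transform to describe the first order term at an isolated singularity. The function $-|x|^2\partial_nW$ is a Jacobi field of this kind. The use of a positive Jacobi field in place of an eigenvalue bound is also classical; see \cite{FS}.

Section \ref{sec-pre} treats the tangent cone and the map $T_g$. Section \ref{sec-basic} contains the comparison principle, the properties of $u_V$ and the rough estimate. The barrier is constructed in Section \ref{sec-barrier}. In Section \ref{sec-cone} we prove the sharp estimate in finite cones and Theorem \ref{main2}, and in Section \ref{sec-domain} we deduce Theorem \ref{main}.

\section{Preliminaries}\label{sec-pre}

A \emph{Lipschitz cone} is a set which, after a rotation, has the form
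\begin{equation}\label{cone}
V=\{(x',x_n)\in\mathbb R^n:\ x_n>f(x')\},
\end{equation}
where $f$ is Lipschitz and positively homogeneous of degree one. We always use coordinates in which \eqref{cone} holds. Then $\overline V+te_n\subset V$ for all $t>0$.

Let $\Omega$ and $S_1,\dots,S_k$ be as in Theorem \ref{main}. Let $P_i$ be the tangent plane of $S_i$ at $0$ and $\nu_i$ a unit normal of $P_i$. As in \cite{SW}, the \emph{tangent cone} $V_0$ is the Lipschitz cone with $\partial V_0\subseteq P_1\cup\dots\cup P_k$ whose symmetric difference with $\Omega$ has Lebesgue density zero at $0$. Clearly there is at most one such cone.

Choose an orthonormal basis $\nu_{k+1},\dots,\nu_n$ of $\{\nu_1,\dots,\nu_k\}^\perp$, and put $S_i=\nu_i^\perp$ for $i>k$. Let $d_{g,i}$ be the signed $g$-distance to $S_i$, positive on the side to which $\nu_i$ points. For $x$ near $0$, the point $T_gx$ is defined by the linear system
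\begin{equation}\label{def-T}
\langle T_gx,\nu_i\rangle=d_{g,i}(x),\qquad i=1,\dots,n.
\end{equation}
The next lemma is part of the setup in \cite{HS,SW}. We include a proof for completeness.

\begin{lemma}\label{lem-T}
The map $T_g$ is a $C^2$-diffeomorphism near $0$, with $T_g(0)=0$ and $DT_g(0)=I$. The tangent cone $V_0$ exists, and \eqref{T-maps} holds for all small $r$.
\end{lemma}

\begin{proof}
The normal exponential map of $S_i$ is a $C^1$-diffeomorphism near $0$, and the gradient of $d_{g,i}$ is the velocity field of the normal geodesics, which is $C^1$. Hence $d_{g,i}$ is $C^2$ near $0$ (compare \cite{Fo}). Since $g_{ij}(0)=\delta_{ij}$, we have $Dd_{g,i}(0)=\nu_i$. The first assertion follows from \eqref{def-T} and the inverse function theorem.

Let $B$ be a small ball centered at $0$ and $\Omega'=\{y\in B:T_g^{-1}y\in\Omega\}$. The boundary of $\Omega'$ in $B$ lies in $P=P_1\cup\dots\cup P_k$. So each component of $B\setminus P$ is contained in $\Omega'$ or disjoint from it. Each component is the intersection of $B$ with a cone, and $\Omega'$ is the interior of its closure because $\Omega$ is Lipschitz. Therefore $\Omega'=V\cap B$ for an open cone $V$ with $\partial V\subseteq P$. This gives \eqref{T-maps} with $V$ in place of $V_0$.

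After a rotation, $\Omega=\{x_n>f_0(x')\}$ near $0$, with $f_0$ Lipschitz. Along some sequence $t\downarrow0$, the functions $f_0(tx')/t$ converge locally uniformly to a Lipschitz function $f$. For each $y$ we have $T_g^{-1}(ty)/t\to y$, and, for small $t$, $y\in V$ if and only if $T_g^{-1}(ty)\in\Omega$. It follows that
\[
\{y_n>f(y')\}\subseteq V\subseteq\{y_n\ge f(y')\}.
\]
As $V$ is an open cone, it has the form \eqref{cone}. Finally, $T_gx=x+O(|x|^2)$, so in $B_s$ the sets $\Omega$ and $V$ differ only within distance $O(s^2)$ of $P$. Thus $V=V_0$.
\end{proof}

\section{Existence, uniqueness and basic estimates in Lipschitz cones}\label{sec-basic}

From now on we write
\[
m=\frac{n-2}2,\qquad p=\frac{n+2}{n-2},\qquad F(t)=\frac{n(n-2)}4\,t^p.
\]
Note that $mp=m+2$ and $tF'(t)-F(t)=nt^p$.

\subsection{The comparison principle}
Let $L=a_{ij}\partial_{ij}+b_i\partial_i+c$, with $(a_{ij})$ positive definite. A positive $C^2$ function $v$ is a \emph{subsolution} if $Lv\ge F(v)$ and a \emph{supersolution} if $Lv\le F(v)$. The sum of two supersolutions is a supersolution, because $F(s)+F(t)\le F(s+t)$. The following lemma needs no regularity of the coefficients and no sign condition on $c$.

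\begin{lemma}\label{lem-comp}
Let $v$ be a subsolution and $z$ a supersolution in a bounded open set $G$. If $\limsup_{x\to y}v(x)/z(x)\le1$ for every $y\in\partial G$, then $v\le z$ in $G$.
\end{lemma}

\begin{proof}
Otherwise $v/z$ attains a maximum $t>1$ at a point of $G$. There $v-tz$ attains its maximum $0$, so
$F(v)\le Lv\le tLz\le tF(z)<F(tz)=F(v)$, a contradiction.
\end{proof}

\subsection{Solutions in infinite cones}
The function
\[
u_R(x)=\Big(\frac{2R}{|R^2-|x|^2|}\Big)^m
\]
solves $\Delta u_R=F(u_R)$ both inside and outside the sphere $\partial B_R$. Given a Lipschitz cone $V$, put $d(x)=\operatorname{dist}(x,\partial V)$, so that $d(x)\le|x|$. The following facts are known; compare \cite[Sections 2 and 3]{HS}.

\begin{lemma}\label{lem-U}
In a Lipschitz cone $V$, problem \eqref{eq-E}--\eqref{bd-E} has a unique positive solution $U=u_V$. It is the largest positive solution of \eqref{eq-E} in $V$, it is homogeneous of degree $-m$, and $\partial_nU<0$. Moreover, with $C=C(n,V)$,
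\begin{equation}\label{U-bounds}
U\ge C^{-1}d^{-m},\qquad |D^jU|\le Cd^{-m-j}\quad(j=0,1,2).
\end{equation}
\end{lemma}

\begin{proof}
Exhaust $V$ by bounded smooth domains $G_1\Subset G_2\Subset\cdots$. By Lemma \ref{lem-comp}, the solutions of \eqref{eq-E}--\eqref{bd-E} in the $G_i$ decrease to a limit $U$ which dominates every positive solution of \eqref{eq-E} in $V$. By interior estimates, $U$ solves \eqref{eq-E}.

Fix $x\in V$, and let $y\in\partial V$ be a nearest point. Comparison with the solutions in balls centered at $x$ gives $U(x)\le2^md(x)^{-m}$. If $\ell$ is the Lipschitz constant of $f$, the ball of radius $s=d(x)/(2+\ell)$ about $y-d(x)e_n$ misses $V$. The solution outside this ball gives $U(x)\ge(2s/4d(x)^2)^m$. Scaled interior estimates in $B_{d(x)/2}(x)$ complete the proof of \eqref{U-bounds}. In particular, \eqref{bd-E} holds.

For $t>0$, the functions $t^mU(tx)$ and $U(x+te_n)$ solve \eqref{eq-E} in $V$, so they are at most $U$. Hence $U$ is homogeneous and $-\partial_nU\ge0$. The function $-\partial_nU$ solves $\Delta\psi=F'(U)\psi$ and equals $mU>0$ at $e_n$. By the strong maximum principle it is positive.

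If $\widetilde U$ is another positive solution of \eqref{eq-E}--\eqref{bd-E}, Lemma \ref{lem-comp} gives $U(\cdot+te_n)\le\widetilde U+u_R$ in $V\cap B_R$. Letting $R\to\infty$ and $t\to0$, we get $U\le\widetilde U$, and so $U=\widetilde U$.
\end{proof}

\subsection{A rough estimate}
Fix a Lipschitz cone $V$, and let $U=u_V$. Suppose that, for some $R_0\in(0,1]$, $\Lambda>0$ and $\alpha\in[1,2]$,
\begin{equation}\label{structure}
|a_{ij}-\delta_{ij}|\le\Lambda|x|^\alpha,\qquad |b_i|\le\Lambda|x|^{\alpha-1},\qquad |c|\le\Lambda\qquad\text{in }B_{R_0}.
\end{equation}
Only $\alpha=1$ is needed for Theorem \ref{main}. Let $u\in C^2(V\cap B_{R_0})$ be a positive solution of
\begin{equation}\label{eq-L}
Lu=F(u)\ \text{ in }V\cap B_{R_0},\qquad u=+\infty\ \text{ on }\partial V\cap B_{R_0}.
\end{equation}
In estimates for \eqref{eq-L}, all constants depend only on $n,V,R_0,\Lambda,\alpha$.

Let $x\in B_{R_0}$, $|x|\le R\le1$ and $0<s\le2R$. Directly from \eqref{structure}, we have at the point $x$
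\begin{equation}\label{error}
|D^j\psi|\le Ns^{-m-j}\ \ (j=0,1,2)
\quad\Longrightarrow\quad
|(L-\Delta)\psi|\le CNR^\alpha s^{-mp}.
\end{equation}

\begin{lemma}\label{lem-rough}
There are $C_1>0$ and $R_1\in(0,R_0)$ such that, for every $R\in(0,R_1]$,
\begin{equation}\label{rough}
\Big|\frac uU-1\Big|\le C_1R^\alpha+\frac{2u_R}U\quad\text{in }V\cap B_R.
\end{equation}
\end{lemma}

\begin{proof}
Let $0<\varepsilon<R<R_0$, and let $Z$ be $U(\cdot-\varepsilon e_n)$, $U(\cdot+\varepsilon e_n)$ or $u_R|_{B_R}$. Then $\Delta Z=F(Z)$, and $Z$ satisfies \eqref{U-bounds} with $d$ replaced by the distance to the boundary of its own domain. At points of $B_R$ this distance is at most $2R$. By \eqref{error},
\[
|LZ-F(Z)|\le CR^\alpha F(Z)
\]
wherever $Z$ is defined in $B_R$. Put $\delta=C_1R^\alpha$. Choose $C_1$ large and then $R_1$ small so that, for $R\le R_1$,
\[
\delta\le\tfrac12,\qquad(1+\delta)^{p-1}\ge1+CR^\alpha,\qquad(1-\delta)^{p-1}\le1-CR^\alpha.
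\]
Then $(1+\delta)Z$ is a supersolution and $(1-\delta)Z$ is a subsolution. Lemma \ref{lem-comp} gives
\begin{align*}
u&\le(1+\delta)\big(U(\cdot-\varepsilon e_n)+u_R\big)&&\text{in }(V+\varepsilon e_n)\cap B_R,\\
(1-\delta)U(\cdot+\varepsilon e_n)&\le u+(1+\delta)u_R&&\text{in }V\cap B_R,
\end{align*}
since in each line the left side is bounded and the right side tends to $+\infty$ on the whole boundary. Now let $\varepsilon\to0$.
\end{proof}

\section{The barrier function}\label{sec-barrier}

This section contains the main step. It concerns only the Euclidean equation. We use the following consequence of Euler's identity: if $\psi$ is homogeneous of degree $\beta-m$, then
\begin{equation}\label{euler}
\Delta(|x|^s\psi)=|x|^s\Delta\psi+s(s+2\beta)|x|^{s-2}\psi.
\end{equation}

\begin{prop}\label{prop-barrier}
Let $V$ be a Lipschitz cone and $U=u_V$. There are $\alpha_0\in(1,2]$ and $C_0\ge1$, depending only on $n$ and $V$, such that for each $\alpha\in[1,\alpha_0]$ some $w\in C^\infty(V)$ satisfies
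\begin{gather}
\label{w-size}|x|^\alpha U\le w\le C_0|x|^\alpha U,\qquad
|D^jw|\le C_0|x|^\alpha d^{-m-j}\quad(j=0,1,2),\\
\label{w-super}\Delta w-F'(U)w\le-|x|^\alpha U^p.
\end{gather}
\end{prop}

\begin{proof}
With $V$ as in \eqref{cone}, the Lipschitz cone $V'=\{x_n>f(x')-|x'|\}$ contains $\overline V\setminus\{0\}$. Set
\[
W=u_{V'},\qquad h=-|x|^2\partial_nW.
\]
By Lemma \ref{lem-U}, $h>0$ in $V'$ and $W\le U$ in $V$. Since $W$ is finite on $\partial V\setminus\{0\}$, we have $W\not\equiv U$. As $\Delta(U-W)\le F'(U)(U-W)$, the strong maximum principle gives $W<U$. Hence
\[
q:=\big(F'(U)-F'(W)\big)h>0\quad\text{in }V.
\]

Apply \eqref{euler} to $\partial_nW$ with $(\beta,s)=(-1,2)$, and to $U$ with $(\beta,s)=(0,1)$. We obtain
\[
\Delta h=F'(W)h,\qquad\Delta(|x|U)=|x|F(U)+|x|^{-1}U.
\]
Therefore $w_1=|x|U+Kh$ satisfies
\begin{equation}\label{identity}
\Delta w_1-F'(U)w_1=-n|x|U^p+|x|^{-1}U-Kq.
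\end{equation}
Let $\Sigma=V\cap\mathbb S^{n-1}$. The set $\Sigma\cap\{U\le1\}$ is compact, so we can fix $K>0$ with $Kq\ge1$ on it. On the rest of $\Sigma$ we have $U\le U^p$. Thus $U-Kq\le U^p$ on all of $\Sigma$. Every term of \eqref{identity} is homogeneous of degree $-1-m$, and $n\ge3$, so
\[
\Delta w_1-F'(U)w_1\le-2|x|U^p\quad\text{in }V.
\]

The function $h$ is smooth near $\overline\Sigma$ and homogeneous of degree $1-m$. Hence $|D^jh|\le C|x|^{1-m-j}\le C|x|d^{-m-j}$ in $V$ for $j=0,1,2$. Together with \eqref{U-bounds} and $d\le|x|$, this gives \eqref{w-size} for $w_1$. The case $\alpha=1$ is proved.

For $\alpha\in(1,2]$, take $w=|x|^{\alpha-1}w_1$. Then \eqref{w-size} holds with a larger $C_0$. By \eqref{euler} and $|x|^{-2}w_1\le C|x|d^{-m-2}\le C|x|U^p$,
\[
\Delta w-F'(U)w\le\big(-2+C(\alpha^2-1)\big)|x|^\alpha U^p.
\]
This gives \eqref{w-super} when $\alpha$ is close to $1$.
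\end{proof}

\begin{remark}
Although we do not need it, the eigenvalue bound of \cite{SW} can be read off from $h$. On $\Sigma$ we have $-\Delta_\theta h=(1-m^2-F'(W))h$. Let $0\ne\phi\in H_0^1(\Sigma)$. Multiplying by $\phi^2/h$, integrating by parts and using $W<U$, we find
\[
\int_\Sigma\big(|\nabla_\theta\phi|^2+F'(U)\phi^2\big)>(1-m^2)\int_\Sigma\phi^2.
\]
For $n=3$ and $\phi$ the first eigenfunction, this is the inequality $\lambda_1>\frac34$ of \cite[Proposition 4.5]{SW} for $\Sigma$.
\end{remark}

\section{Solutions in finite cones}\label{sec-cone}

We now use the barrier to sharpen Lemma \ref{lem-rough}.

\begin{theorem}\label{thm-cone}
Let $V$ be a Lipschitz cone and $\alpha\in[1,\alpha_0]$, and let $L$ satisfy \eqref{structure}. There are $r_0>0$ and $C$, depending only on $n,V,R_0,\Lambda,\alpha$, such that every positive solution $u\in C^2(V\cap B_{R_0})$ of \eqref{eq-L} satisfies
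\[
\Big|\frac u{u_V}-1\Big|\le C|x|^\alpha\quad\text{in }V\cap B_{r_0}.
\]
\end{theorem}

\begin{proof}
Let $U=u_V$, and take $w$ from Proposition \ref{prop-barrier}. For $0<\sigma\le1/(2C_0)$ and $0<r_0<R_1$ to be chosen, set
\[
G=V\cap B_{r_0},\qquad A=\sigma r_0^{-\alpha},\qquad u^\pm=U\pm Aw.
\]
In $G$ we have $A|x|^\alpha\le\sigma\le\frac12$ and $Aw\le U/2$. In particular, $u^\pm>0$.

\emph{Step 1. The differential inequalities.} Use \eqref{error} with $R=|x|$ and $s=d(x)$. By \eqref{U-bounds} and \eqref{w-size},
\[
|(L-\Delta)u^\pm|\le C_2|x|^\alpha U^p\quad\text{in }G.
\]
By Taylor's formula and \eqref{w-size},
\[
|F(u^\pm)-F(U)\mp AF'(U)w|\le CU^{p-2}(Aw)^2\le C_2\sigma A|x|^\alpha U^p\quad\text{in }G.
\]
Here $C_2$ is independent of $\sigma$ and $r_0$. Combining these bounds with $\Delta U=F(U)$ and \eqref{w-super}, we get
\[
\pm\big(Lu^\pm-F(u^\pm)\big)\le(-A+C_2+C_2\sigma A)|x|^\alpha U^p.
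\]
Fix $\sigma=\min\{1/(2C_0),1/(2C_2)\}$, and let $r_0$ be so small that $A\ge\max\{C_1,2C_2\}$. Then $u^+$ is a supersolution and $u^-$ is a subsolution in $G$.

\emph{Step 2. The boundary values.} Fix $R\le R_1$ with $C_1R^\alpha\le\sigma/2$. Since $U\ge C^{-1}|x|^{-m}$, we may decrease $r_0$, independently of $u$, so that $r_0<R$ and $2u_R/U\le\sigma/2$ in $G$. By \eqref{rough}, $|u/U-1|\le\sigma$ in $G$. We claim that
\begin{equation}\label{bdry}
\limsup_{G\ni x\to y}\Big|\frac{u(x)}{U(x)}-1\Big|\le A|y|^\alpha\quad\text{for all }y\in\partial G.
\end{equation}
If $|y|=r_0$, this holds because $A|y|^\alpha=\sigma$. Otherwise $y\in\partial V$, possibly $y=0$, and $U(x)\to\infty$ as $x\to y$. Applying \eqref{rough} with radii decreasing to $|y|$, we see that the left side is at most $C_1|y|^\alpha$. This proves \eqref{bdry}.

By \eqref{w-size}, $u^+\ge(1+A|x|^\alpha)U$ and $u^-\le(1-A|x|^\alpha)U$. Hence \eqref{bdry} shows that the upper limits of $u/u^+$ and $u^-/u$ on $\partial G$ are at most $1$. Lemma \ref{lem-comp} gives $u^-\le u\le u^+$, so
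\[
|u-U|\le Aw\le AC_0|x|^\alpha U\quad\text{in }G.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
In normal coordinates, $g_{ij}=\delta_{ij}+O(|x|^2)$ and $Dg_{ij}=O(|x|)$, and $d_g(x,0)=|x|$ near $0$. So the operator on the left side of \eqref{eq-g} satisfies \eqref{structure} in $B_1$ for every $\alpha\in[1,2]$. Apply Theorem \ref{thm-cone} with $\alpha=\alpha_0$.
\end{proof}

\section{Domains bounded by $C^2$ hypersurfaces}\label{sec-domain}

It remains to change variables.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{lem-T}, $T_g=(T^1,\dots,T^n)$ is a $C^2$-diffeomorphism near $0$ which carries $\Omega$ to the Lipschitz cone $V_0$. For a small $R_0$ independent of $u$, the function $v=u\circ T_g^{-1}$ is therefore a positive $C^2$ solution of \eqref{eq-L} with $V=V_0$. By the chain rule, the coefficients of $L$ at $y$ are
\[
a_{ij}=\langle\nabla_gT^i,\nabla_gT^j\rangle_g,\qquad
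b_i=\Delta_gT^i,\qquad
c=-\frac{n-2}{4(n-1)}S_g,
\]
evaluated at $T_g^{-1}y$. The matrix $(a_{ij})$ is positive definite and $C^1$. It equals the identity at $0$, since $DT_g(0)=I$ and $g_{ij}(0)=\delta_{ij}$. The functions $b_i$ and $c$ are bounded. Thus \eqref{structure} holds with $\alpha=1$, where $R_0$ and $\Lambda$ depend only on $n$, $g$ and the geometry of $\partial\Omega$ near $0$. Theorem \ref{thm-cone} gives
\[
\Big|\frac{v(y)}{u_{V_0}(y)}-1\Big|\le C|y|\quad\text{in }V_0\cap B_{r_0}.
\]
Choose $r\le\min\{\frac12,r_0\}$ so small that $T_g$ is a diffeomorphism on $B_r$, \eqref{T-maps} holds, and $|T_gx|\le2|x|=2d_g(x,0)$ in $B_r$. Taking $y=T_gx$ with $x\in\Omega\cap B_{r/2}$, we obtain \eqref{main-est}.
\end{proof}

\begin{remark}
The same proof applies to any $C^2$-diffeomorphism $T$ with $T(0)=0$ and $DT(0)=I$ which carries $\Omega$ to a Lipschitz cone near $0$. It therefore also proves \cite[Theorem 1.1]{SWX}.
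\end{remark}

\end{document}
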